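\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\nint}[1]{\left\lfloor #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}

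\begin{document}

\title[Hilbert's tenth problem for convex functions]{Hilbert's tenth problem for extensions of Presburger arithmetic by convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that multiplication has an existential definition in $(\ZZ;<,+,0,1,f)$ whenever $f$ is a strictly convex integer sequence of polynomial growth. No smoothness or algebraic structure is assumed. Consequently, no algorithm decides the solvability of systems of linear inequalities together with constraints $y=f(x)$. The same holds for the rounding of every Hardy field function that grows sub-exponentially and whose distance from each linear function grows faster than a logarithm. This strengthens the undecidability theorems of Brown and Konieczny from the full first-order theory to its existential fragment, and answers their question on functions of intermediate growth.
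\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The first-order theory of the integers with addition and order is decidable \cite{Pre29}. Once multiplication is added, even the existential fragment is undecidable: by the Davis--Putnam--Robinson--Matiyasevich theorem, every recursively enumerable set is Diophantine \cite{Mat93}. It is a long-standing problem to determine which functions can be added to Presburger arithmetic without losing decidability; see \cite{Bes01} and \cite[Problem 1]{KNO26}. Sem\"enov \cite{Sem84} showed that many functions of at least exponential growth, such as $2^x$, can be added. In the other direction, Konieczny \cite{Kon24} proved undecidability for a range of generalised polynomials. Brown and Konieczny \cite{BK25} proved it for the rounding of a Hardy field function $\varphi$ with $x\prec\varphi(x)\prec x^d$ for some $d$, or with $x^\e\prec\varphi(x)\prec x$ for some $\e>0$. They asked what happens between polynomial and exponential growth, and how far the analytic assumptions can be weakened.

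The results of \cite{BK25} concern the full first-order theory, and the definitions of multiplication given there use universal quantifiers. The existential fragment, which is the analogue of Hilbert's tenth problem, can behave quite differently. Addition and divisibility have an undecidable theory \cite{Rob49} but a decidable existential theory \cite{Bel76,Lip78}. The same is true of addition with the powers of $2$ and the powers of $3$ \cite{HS22,KLNOW25}. The standard examples of existential undecidability rest on exact algebraic identities. This is the case for a non-linear polynomial, through identities such as $2ab=(a+b)^2-a^2-b^2$, and for multiplication by powers of a fixed base \cite{Phe87,Ryb26}. It is also the case for the predicate of squares, treated in the preprint \cite{Xia24}. We show that no such identity is needed, and that convexity is enough.

\subsection{New Results}
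Let $f\colon\NN\to\ZZ$. An \emph{$f$-system} consists of finitely many linear inequalities with integer coefficients and finitely many constraints of the form $x\geq 0\wedge y=f(x)$, in integer unknowns. A relation on $\ZZ$ is \emph{$f$-Diophantine} if it is a coordinate projection of the set of solutions of an $f$-system. Such a relation is existentially definable in $(\ZZ;<,+,0,1,f)$, where we put $f(x)=0$ for $x<0$.

Suppose that the graph of multiplication is $f$-Diophantine. Then so is every recursively enumerable relation \cite{Mat93}. In particular, solvability of $f$-systems is undecidable, even for one fixed system in which a single constant term varies. Our main result is the following.

\begin{alphatheorem}\label{thm:A}
Let $f\colon\NN\to\ZZ$ satisfy
\[
f(n+2)-2f(n+1)+f(n)>0\quad\text{for all }n,
\]
and suppose that, for some constant $C$, we have $f(n)\leq n^C$ for infinitely many $n$. Then multiplication is $f$-Diophantine. In particular, the existential theory of $(\ZZ;<,+,0,1,f)$ is undecidable.
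\end{alphatheorem}

For instance, $f(n)$ may be the sum of the first $n$ primes. It may also be any sequence whose second differences are chosen, in an arbitrary way, from $\{1,2\}$.

Theorem \ref{thm:A} is a case of a more general statement. The \emph{slopes} of a sequence $\varphi\colon\NN\to\RR$ are the numbers $\varphi(n+1)-\varphi(n)$, and $\varphi$ is \emph{convex} if they are non-decreasing. Call a set $D\subseteq\RR$ \emph{thick} if there is $\delta>0$ with the following property: for arbitrarily large $L$ there is $\rho\geq1$ such that some interval of length $L\rho$ contains at least $L^\delta$ points of $D$ at mutual distances at least $\rho$. In other words, $D$ has positive Assouad dimension at scales above $1$.

\begin{alphatheorem}\label{thm:B}
Let $\varphi\colon\NN\to\RR$ be a convex sequence whose set of slopes is thick, and let $f\colon\NN\to\ZZ$ be such that $f-\varphi$ is bounded. Then multiplication is $f$-Diophantine.
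\end{alphatheorem}

Convexity is only needed for large $n$, since we can replace $f(n)$ by $f(n+n_0)$. The slopes are thick whenever they tend to infinity and the ratio of consecutive slopes tends to $1$ (Lemma \ref{lem:thick}). By \cite{BE56}, this covers the partition function. For Hardy field functions we can also treat linear and sub-linear growth.

\begin{alphatheorem}\label{thm:C}
Let $\varphi$ be a Hardy field function such that
\[
\lim_{x\to\infty}\frac{\varphi(x)}{e^{\e x}}=0\ \text{ for all }\e>0
\qquad\text{and}\qquad
\lim_{x\to\infty}\frac{\abs{\varphi(x)-\alpha x}}{\log x}=\infty\ \text{ for all }\alpha\in\RR.
\]
Then multiplication is $\nint{\varphi}$-Diophantine. In particular, the existential theory of $(\ZZ;<,+,0,1,\nint{\varphi})$ is undecidable.
\end{alphatheorem}

This contains both main theorems of \cite{BK25}, and gives a negative answer to their question about intermediate growth. Examples are
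\[
x^{3/2},\qquad x\log x,\qquad \sqrt{x},\qquad 2^{x/\log x},\qquad \log x\cdot\log\log x,\qquad \sqrt2\,x+\log^2x.
\]
Neither hypothesis can be dropped. The roundings of $2^x$ and of $\log_2x-\frac12$ are definable from the function $2^x$, so they have decidable theories by \cite{Sem84}.

Lastly, we show that convexity cannot be replaced by a condition on the rate of growth.

\begin{alphatheorem}\label{thm:D}
Let $\omega\colon\NN\to[1,\infty)$ tend to infinity. There is $f\colon\NN\to\ZZ$ with $\abs{f(n)-n^2}\leq n\,\omega(n)$ for all $n$ such that multiplication is not existentially definable in $(\ZZ;<,+,0,1,f)$.
\end{alphatheorem}

\subsection{Proof Outline}
Near a point $x$, the increment $f(x+y)-f(x)$ is approximately $y$ times the slope at $x$. For a convex function, the error on a whole interval is bounded by a single second difference. One linear inequality therefore does the work of a universal quantifier. This gives a Diophantine family of approximate multiplications, which we call a \emph{ruler}.

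If two slopes have ratio close to $b$, we can use them to multiply by $b$ approximately. A second use of the same test certifies that the error in the first use is less than $1$. This is done in Section \ref{sec:rulers}.

The main difficulty is that the slopes of a general convex sequence may resemble a Cantor set, so that their ratios avoid most integers. In Section \ref{sec:convex} we show that one fixed integer linear combination of slopes has dense ratios, even when we only allow points near which $f$ is almost linear. If the ratios avoid a neighbourhood of a rational $p/q$, then a combination with coefficients $q$ and $-p$ roughly doubles the dimension, and this can happen only finitely often. The doubling idea comes from Fornasiero, Hieronymi and Miller \cite{FHM13}, who used it for first-order definability over the real field; see also \cite{EM03,HM20}.

Theorem \ref{thm:C} is proved in Section \ref{sec:hardy-proof}. When $\varphi(x)/x$ tends to a rational number we pass to an inverse function, as in \cite{BK25}. When the limit is irrational, we build a ruler from points at which rounding errors are nearly extremal. Theorem \ref{thm:D} is proved by diagonalisation in Section \ref{sec:noise}.

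\subsection{Future directions}

\subsubsection{Faster growth}
Hardy field functions can be handled up to exponential growth. For general convex sequences we need thickness, which growth conditions guarantee only in the polynomial range.

\begin{question}
Is there a strictly convex integer sequence of sub-exponential growth whose existential theory is decidable? If so, how slowly can it grow?
\end{question}

\subsubsection{Sets of values}
Our proofs use the graph of $f$, and they do not apply when only its set of values is available. The following is an analogue of B\"uchi's problem for real exponents.

\begin{question}
Let $c>1$ be a non-integer. Is the existential theory of Presburger arithmetic with a predicate for $\{\nint{n^c} : n\in\NN\}$ undecidable?
\end{question}

\subsection{Notation}
We write $\NN=\{0,1,2,\dots\}$ and $\nint{t}=\floor{t+1/2}$. For a function $\varphi$ defined for large real arguments, $\nint{\varphi}$ is the sequence $n\mapsto\nint{\varphi(n)}$, with value $0$ where $\varphi$ is undefined. We write $\varphi\prec\psi$ if $\varphi(x)/\psi(x)\to0$. A family of reals is \emph{$\sigma$-separated} if any two of its members differ by at least $\sigma$.

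The $f$-Diophantine relations are closed under conjunction, existential quantification, and substitution of terms built from integer linear operations and $f$. An inequality $\abs{s}\leq t$ abbreviates two linear inequalities. We use these facts without comment.

\section{Hardy fields}\label{sec:hardy}

A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. A Hardy field function is a function whose germ lies in such a field. Every Hardy field is contained in one that contains the real constants and the function $x$. Every element of a Hardy field is eventually monotone, eventually of constant sign, and has a limit in $[-\infty,\infty]$; see \cite{Ros83}. In particular, $\psi'(x)$ and $\psi(x)/x$ have the same limit for each Hardy field function $\psi$.

\begin{lemma}\label{lem:cases}
Let $\varphi$ be as in Theorem \ref{thm:C}. After replacing $\varphi$ by $-\varphi$ if necessary, one of the following holds on some half-line $[x_0,\infty)$ with $x_0\in\NN$.
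\begin{enumerate}
\item We have $\varphi''>0$, $\varphi'\to\infty$ and $\varphi''/\varphi'\to0$.
\item We have $\varphi(x)=\alpha x+g(x)$, where $g\to\infty$, $g'>0$, $g''<0$, and $g''$ is non-decreasing. The function $\lambda=1/g'$ satisfies $\lambda\to\infty$, $\lambda(x)/x\to0$ and $\lambda'\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\varphi(x)/x$ has an infinite limit, which we may take to be $+\infty$. Then $\varphi'\to\infty$, so $\varphi''>0$ eventually. If the limit of $\varphi''/\varphi'$ were positive, then $\varphi'$ and $\varphi$ would grow at least exponentially. Hence (i) holds.

Otherwise $\varphi(x)/x\to\alpha\in\RR$. Put $g(x)=\varphi(x)-\alpha x$. We may assume that $g(x)/\log x\to+\infty$. Then $g'\to0$. The limit of $xg'(x)$ is $+\infty$, since otherwise $g(x)$ would be bounded above by a multiple of $\log x$. Thus $g'$ is eventually positive and decreases to $0$, and $g''$ is eventually negative and increases to $0$. Finally $\lambda(x)/x=1/(xg'(x))\to0$, and therefore $\lambda'\to0$.
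\end{proof}

\begin{lemma}\label{lem:self}
In case \textup{(ii)} of Lemma \ref{lem:cases}, fix $Z>0$. As $x\to\infty$ we have
\[
g(x+v)=g(x)+v/\lambda(x)+o(1)\qquad\text{uniformly for }\abs{v}\leq Z\lambda(x).
\]
\end{lemma}
\begin{proof}
For large $x$ and $\abs{v}\leq Z\lambda(x)$ we have $x+v\geq x/2$. Hence
\[
\abs{\lambda(x+v)-\lambda(x)}\leq Z\lambda(x)\sup_{t\geq x/2}\abs{\lambda'(t)}=o(\lambda(x)).
\]
So $g'(x+v)=(1+o(1))/\lambda(x)$ uniformly in this range, and it remains to integrate.
\end{proof}

\section{Rulers and multiplication}\label{sec:rulers}

In this section $f\colon\NN\to\ZZ$ is arbitrary. We isolate a property of $f$ which implies that multiplication is $f$-Diophantine. Informally, a ruler multiplies $y$ by a real number $s(\bt)$ with error at most $\eta$. We require that there are pairs of very accurate instances whose multipliers have any prescribed integer ratio.

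\begin{definition}\label{def:ruler}
A \emph{ruler} is an $f$-Diophantine relation $\Lambda(\bt,\eta,y,V)$, where $\bt$ is a tuple of integers, with the following two properties.
\begin{enumerate}[label={\normalfont(R\arabic*)}]
\item For each $\bt$ there is a real number $s(\bt)$ such that $\Lambda(\bt,\eta,y,V)$ implies $\abs{V-s(\bt)y}\leq\eta$.
\item For all positive integers $A,B,b$ there are $\bt,\bt'$ and positive integers $\eta,S$ with $S\geq B\eta$ such that
\[
\Lambda(\bt,\eta,y,Sy)\quad\text{and}\quad\Lambda(\bt',\eta,y,bSy)\qquad\text{for all }1\leq y\leq A.
\]
\end{enumerate}
\end{definition}

\subsection{Approximate multiplication}
Given a ruler $\Lambda$, let $\pi(a,b,c,\eta,S)$ say that $a,b,c,\eta\geq1$ and
\begin{align*}
\exists\,\bt,\bt',V,V'\quad \Lambda(\bt,\eta,1,S)&\wedge\Lambda(\bt,\eta,b,V)\wedge\Lambda(\bt',\eta,1,V)\\
&\wedge\Lambda(\bt,\eta,c,V')\wedge\Lambda(\bt',\eta,a,V').
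\end{align*}

\begin{lemma}\label{lem:approx}
\leavevmode
\begin{enumerate}
\item If $\pi(a,b,c,\eta,S)$ holds and $S>\eta$, then $\abs{ab-c}\leq 4a\eta/(S-\eta)$.
\item For all positive integers $a,b,B$ there are $\eta$ and $S\geq B\eta$ such that $\pi(a,b,ab,\eta,S)$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), put $s=s(\bt)$ and $s'=s(\bt')$. By (R1) we have
\[
s\geq S-\eta,\qquad\abs{s'-bs}\leq2\eta,\qquad\abs{as'-cs}\leq2\eta.
\]
Hence $\abs{ab-c}\,s\leq2a\eta+2\eta\leq4a\eta$. For (ii), apply (R2) with $A=ab$, and take $V=bS$ and $V'=abS$.
\end{proof}

\subsection{Exact multiplication}
The test above is exact once $S$ exceeds a constant multiple of $a\eta$. This is not a linear condition, but it only requires a rough value of the product $a\eta$, which the test itself supplies.

\begin{proposition}\label{prop:ruler}
If there is a ruler, then multiplication is $f$-Diophantine.
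\end{proposition}
\begin{proof}
Let $\mu(a,b,c)$ be the formula
\[
\exists\,\eta,S,\eta^*,S^*,Y\quad
\pi(a,b,c,\eta,S)\wedge\pi(a,7\eta,Y,\eta^*,S^*)\wedge S^*\geq5\eta^*\wedge Y\leq S.
\]
Suppose that $\mu(a,b,c)$ holds. Lemma \ref{lem:approx}(i), applied to the second conjunct, gives $\abs{7a\eta-Y}\leq a$. Thus $S\geq Y\geq6a\eta$ and $S-\eta\geq5a\eta$. The same lemma, applied to the first conjunct, gives $\abs{ab-c}\leq4/5$. So $c=ab$.

Conversely, let $a,b\geq1$. Lemma \ref{lem:approx}(ii) gives $\eta$ and $S\geq7a\eta$ with $\pi(a,b,ab,\eta,S)$. Put $Y=7a\eta$. A second application, to the pair $(a,7\eta)$ with $B=5$, gives $\eta^*$ and $S^*$. Hence $\mu(a,b,ab)$ holds.

Thus $\mu$ defines multiplication of positive integers. To multiply arbitrary integers, write each factor as a difference of two positive integers and expand.
\end{proof}

\section{Proof of the convex case}\label{sec:convex}

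In this section we prove Theorems \ref{thm:A} and \ref{thm:B}. Throughout, $\varphi$ is a convex sequence and $d(n)=\varphi(n+1)-\varphi(n)$.

\subsection{Local linearity}
For integers $x\geq A\geq1$ put
\[
\kappa(x,A)=1+\varphi(x+A)-2\varphi(x)+\varphi(x-A).
\]
Since $\kappa(x,A)-1=\sum_{j=0}^{A-1}\big(d(x+j)-d(x-1-j)\big)$, this quantity is non-decreasing in $A$, and
\begin{equation}\label{eq:kappa}
1\leq\kappa(x,A)\leq1+A\big(d(x+A)-d(x-A)\big).
\end{equation}
The next lemma only requires $\varphi$ to be defined and convex on the integers in $[x-A,x+A]$.

\begin{lemma}\label{lem:linear}
Let $1\leq y\leq A$. Suppose that $w_-,w_0,w,w_+$ are within $r$ of $\varphi(x-A)$, $\varphi(x)$, $\varphi(x+y)$, $\varphi(x+A)$, respectively. Then
\[
\abs{w-w_0-y\,d(x)}\leq w_+-2w_0+w_-+6r.
\]
\end{lemma}
\begin{proof}
The sequence $h(j)=\varphi(x+j)-\varphi(x)-j\,d(x)$ is non-negative, and it is non-decreasing for $j\geq0$. Therefore
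\[
0\leq h(y)\leq h(A)+h(-A)=\varphi(x+A)-2\varphi(x)+\varphi(x-A)\leq w_+-2w_0+w_-+4r.
\]
The claim follows because $\abs{w-w_0-y\,d(x)}\leq h(y)+2r$.
\end{proof}

\subsection{Combinations of slopes}
Let $\bm=(m_1,\dots,m_k)$ be a tuple of non-zero integers. For $\bx\in\NN^k$ with all entries at least $A$, put
\[
u_\bm(\bx)=\sum_{i=1}^k m_i\,d(x_i),\qquad W_\bm(\bx,A)=\sum_{i=1}^k\abs{m_i}\,\kappa(x_i,A).
\]
Whenever we write $W_\bm(\bx,A)$, it is understood that the entries of $\bx$ are at least $A$. The following proposition is the heart of the proof. It is essential that $\bm$ does not depend on $A$, $\theta$ or $\e$.

\begin{proposition}\label{prop:dense}
Suppose that the slopes of $\varphi$ are thick. Then there is a tuple $\bm$ such that for every integer $A\geq1$ and all reals $\theta,\e>0$ there are $\bx,\bx'$ with
\begin{align}
W_\bm(\bx,A)+W_\bm(\bx',A)&\leq\e\,u_\bm(\bx),\label{eq:flat}\\
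\abs{u_\bm(\bx')-\theta\,u_\bm(\bx)}&\leq\e\,u_\bm(\bx).\label{eq:ratio}
\end{align}
\end{proposition}

To prove it, we use a notion of dimension which only counts points where $\varphi$ is nearly linear.

\begin{definition}
A tuple $\bm$ \emph{has exponent $\gamma>0$} if for every $A\geq1$ there is $K>0$ with the following property. For arbitrarily large $L$ there are $\sigma>0$ and a set $X$ of at least $L^\gamma$ tuples such that
\begin{enumerate}
\item $W_\bm(\bx,A)\leq K\sigma$ for all $\bx\in X$;
\item the numbers $u_\bm(\bx)$, $\bx\in X$, are $\sigma$-separated and lie in an interval of length $L\sigma$.
\end{enumerate}
\end{definition}

Condition (ii) gives $\abs{X}\leq L+1$, so an exponent is never greater than $1$.

\begin{lemma}\label{lem:start}
If the slopes of $\varphi$ are thick, then the tuple $(1)$ has a positive exponent.
\end{lemma}
\begin{proof}
Fix $A$. Let $\delta$, $L$ and $\rho\geq1$ be as in the definition of thickness, with $L$ large. There are integers $n_1<\dots<n_N$, with $N\geq L^\delta$, such that the slopes $d(n_i)$ are $\rho$-separated and lie in an interval of length $L\rho$. For $A<i\leq N-A$ put
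\[
g_i=d(n_{i+A})-d(n_{i-A})\in[\rho,L\rho].
\]
We have $n_{i+A}\geq n_i+A$ and $0\leq n_{i-A}\leq n_i-A$. Hence $n_i\geq A$, and \eqref{eq:kappa} gives $\kappa(n_i,A)\leq1+Ag_i$.

By the pigeonhole principle there is $\sigma=2^j\rho$, with $j\geq0$, such that the set $I=\{i:\sigma\leq g_i<2\sigma\}$ has at least $(N-2A)/(1+\log_2L)$ elements. Let $I'$ consist of every $2A$-th element of $I$, starting with the first, and let $X=\{n_i:i\in I'\}$. For large $L$ we have $\abs{X}\geq L^{\delta/2}$.

Since $\sigma\geq1$, each $x\in X$ satisfies $\kappa(x,A)\leq(2A+1)\sigma$. If $i<i'$ lie in $I'$, then there is $i''\in I$ with $i+A\leq i''\leq i'-A$. It follows that
\[
d(n_{i'})-d(n_i)\geq g_{i''}\geq\sigma.
\]
Finally, these slopes lie in an interval of length $L\rho\leq L\sigma$. So $(1)$ has exponent $\delta/2$.
\end{proof}

\begin{lemma}\label{lem:double}
Suppose that $\bm$ has exponent $\gamma$, and that the concatenated tuple $(\bm,-\bm)$ does not satisfy the conclusion of Proposition \ref{prop:dense}. Then there are positive integers $p,q$ such that $(-p\bm,q\bm)$ has exponent $3\gamma/2$.
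\end{lemma}
\begin{proof}
Choose $A_0,\theta,\e$ for which the conclusion fails, and positive integers $p,q$ with $\abs{p/q-\theta}\leq\e/2$. Consider any four tuples $\bx_1,\dots,\bx_4$, and write $u_j=u_\bm(\bx_j)$. We claim that
\begin{equation}\label{eq:gap}
\sum_{j=1}^4W_\bm(\bx_j,A_0)\leq\e\abs{u_1-u_2}
\quad\Longrightarrow\quad
\abs{q(u_3-u_4)-p(u_1-u_2)}\geq\frac{\e}{2}\abs{u_1-u_2}.
\end{equation}
Interchanging $\bx_1$ with $\bx_2$ and $\bx_3$ with $\bx_4$ if necessary, we may assume that $u_1\geq u_2$. The hypothesis of \eqref{eq:gap} is then \eqref{eq:flat} for the tuple $(\bm,-\bm)$, with $\bx=(\bx_1,\bx_2)$ and $\bx'=(\bx_3,\bx_4)$. So \eqref{eq:ratio} fails, that is,
\[
\abs{(u_3-u_4)-\theta(u_1-u_2)}>\e(u_1-u_2).
\]
Replacing $\theta$ by $p/q$ and multiplying by $q$ proves \eqref{eq:gap}.

Since $W_\bm$ is non-decreasing in $A$, it is enough to verify the definition of an exponent for $A\geq A_0$. Take $K$, a large $L$, and $\sigma,X$ as in that definition for $\bm$ and $A$. Put $H=\ceil{(4K+2)/\e}$. Order $X$ by the value of $u_\bm$, and let $X'$ consist of every $H$-th element, starting with the first. Then $\abs{X'}\geq L^\gamma/H$, and the values of $u_\bm$ on $X'$ are $H\sigma$-separated.

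Let $\bm'=(-p\bm,q\bm)$, and let $(\bx_1,\bx_3)$ and $(\bx_2,\bx_4)$ be distinct elements of $X'\times X'$. The values of $u_{\bm'}$ at these two elements differ by
\[
\abs{q(u_3-u_4)-p(u_1-u_2)}.
\]
If $\bx_1=\bx_2$, then $\bx_3\neq\bx_4$ and this difference is at least $\sigma$. If $\bx_1\neq\bx_2$, then $\e\abs{u_1-u_2}\geq(4K+2)\sigma$. So \eqref{eq:gap} applies, and the difference is again at least $\sigma$.

Thus the values of $u_{\bm'}$ on $X'\times X'$ are $\sigma$-separated. They lie in an interval of length $L'\sigma$, where $L'=(p+q)L$. On $X'\times X'$ we also have $W_{\bm'}(\cdot,A)\leq(p+q)K\sigma$. Finally, $H$ does not depend on $L$, so $\abs{X'\times X'}\geq L^{2\gamma}/H^2\geq(L')^{3\gamma/2}$ for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Suppose that no tuple satisfies the conclusion. Start with Lemma \ref{lem:start} and apply Lemma \ref{lem:double} repeatedly. After finitely many steps we obtain a tuple with exponent greater than $1$, which is impossible.
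\end{proof}

\subsection{Construction of a ruler}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose $r\in\NN$ with $\abs{f-\varphi}\leq r$, and let $\bm$ be given by Proposition \ref{prop:dense}. Since $\bm$ and $r$ are fixed, the expressions
\begin{align*}
F(\bx,y)&=\sum_i m_i\big(f(x_i+y)-f(x_i)\big),\\
E(\bx,A)&=\sum_i\abs{m_i}\big(f(x_i+A)-2f(x_i)+f(x_i-A)+6r\big)
\end{align*}
are terms of our language. Lemma \ref{lem:linear} and the definition of $\kappa$ give
\begin{equation}\label{eq:FE}
\abs{F(\bx,y)-y\,u_\bm(\bx)}\leq E(\bx,A)\leq(10r+1)\,W_\bm(\bx,A)
\end{equation}
whenever $1\leq y\leq A\leq\min_ix_i$. For $\bt=(\bx,A)$, let $\Lambda(\bt,\eta,y,V)$ be the relation
\[
1\leq y\leq A\leq\min_ix_i\quad\wedge\quad\abs{V-F(\bx,y)}+E(\bx,A)\leq\eta.
\]
It is $f$-Diophantine, and by \eqref{eq:FE} it satisfies (R1) with $s(\bt)=u_\bm(\bx)$.

To verify (R2), let $A,B,b$ be given. Put
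\[
M=Ab+A+20r+2,\qquad\e=\frac{1}{2B(M+1)}.
\]
Apply Proposition \ref{prop:dense} with $\theta=b$ to obtain $\bx$ and $\bx'$. Put $u=u_\bm(\bx)$ and $S=\floor{u}$. Since $W_\bm\geq1$, we have $\e u\geq1$, and in particular $S\geq u/2$. For $1\leq y\leq A$, the estimates \eqref{eq:flat}, \eqref{eq:ratio} and \eqref{eq:FE} give
\begin{align*}
\abs{Sy-F(\bx,y)}+E(\bx,A)&\leq A+2E(\bx,A)\leq M\e u,\\
\abs{bSy-F(\bx',y)}+E(\bx',A)&\leq A(b+\e u)+2E(\bx',A)\leq M\e u.
\end{align*}
Take $\bt=(\bx,A)$, $\bt'=(\bx',A)$ and $\eta=\ceil{M\e u}$. Then $B\eta\leq B(M+1)\e u=u/2\leq S$, so (R2) holds. The theorem follows from Proposition \ref{prop:ruler}.
\end{proof}

\subsection{Thickness}
Theorem \ref{thm:A} follows from Theorem \ref{thm:B}, with $\varphi=f$, and the first part of the next lemma.

\begin{lemma}\label{lem:thick}
The slopes of a convex sequence $\varphi$ are thick in each of the following cases.
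\begin{enumerate}
\item The sequence $\varphi$ is integer-valued and strictly convex, and for some $C$ we have $\varphi(n)\leq n^C$ for infinitely many $n$.
\item We have $d(n)\to\infty$ and $d(n+1)/d(n)\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) we may assume that $C\geq1$. The slopes are strictly increasing integers, so $\varphi$ is bounded below. Take a large $n$ with $\varphi(n)\leq n^C$, and put $k=\floor{n/2}$. Then
\[
(n-k)\,d(k)\leq\varphi(n)-\varphi(k)\leq n^C+O(1).
\]
Hence the $k+1\geq\sqrt n$ distinct integers $d(0),\dots,d(k)$ lie in an interval of length $n^C$. We may take $\rho=1$, $L=n^C$ and $\delta=1/(2C)$.

In case (ii), fix an integer $L\geq 6$ and let $\rho\to\infty$. Uniformly over all $n$ with $d(n)\leq L\rho$, we have $d(n+1)-d(n)=o(\rho)$. So for large $\rho$, each interval $[j\rho,(j+1)\rho)$ with $1\leq j<L$ contains a slope. Using only odd $j$, we obtain at least $(L-1)/2\geq L^{1/2}$ slopes that are $\rho$-separated and lie in $[0,L\rho]$.
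\end{proof}

\begin{remark}
In Theorem \ref{thm:A} the tuple $\bm$ depends on $f$, and the proof gives no procedure for finding it. This does not affect undecidability, for which it is enough that one defining system exists.
\end{remark}

\section{Proof of the Hardy field case}\label{sec:hardy-proof}

We now prove Theorem \ref{thm:C}. Let $f=\nint{\varphi}$. Replacing $\varphi$ and $f$ by $-\varphi$ and $-f$ does not change the class of $f$-Diophantine relations. Its only effect on the rounding is to reverse the direction in which ties are broken. So we may assume that one of the two cases of Lemma \ref{lem:cases} holds, and that for $n\geq x_0$ the value $f(n)$ is a nearest integer to $\varphi(n)$, with ties broken in a fixed direction.

\subsection{The super-linear case}\label{sec:super}
Suppose that case (i) holds. Since $\varphi''/\varphi'\to0$, we have $\varphi'(x+v)/\varphi'(x)\to1$ uniformly for $0\leq v\leq2$. The convex sequence $n\mapsto\varphi(n+x_0)$ therefore satisfies condition (ii) of Lemma \ref{lem:thick}, and Theorem \ref{thm:B} applies.

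From now on we assume that case (ii) holds, so that $\varphi(x)=\alpha x+g(x)$.

\subsection{Rational slope}
Suppose that $\alpha=p/q$ with $q\geq1$. This includes the sub-linear case $\alpha=0$. For $x\geq x_0$, the integer $h(x)=f(qx)-px$ is the rounding of $g(qx)$. So $h$ is non-decreasing and tends to infinity. For large $n$, let $T(n)$ be the unique integer $x$ with
\[
x>x_0\quad\wedge\quad h(x-1)<n\leq h(x).
\]
The graph of $T$ is $f$-Diophantine. For $x=T(n)$ we have $g(q(x-1))\leq n-\frac12\leq g(qx)$. Writing $G=g^{-1}$, we see that $T(n)$ is within $1$ of $\Phi(n)=G(n-\frac12)/q$.

We have $G'=\lambda\circ G\to\infty$ and $G''/G'=\lambda'\circ G\to0$, and $G$ is convex. As in Section \ref{sec:super}, Theorem \ref{thm:B} applies to shifts of $\Phi$ and $T$. Hence multiplication is Diophantine over a shift of $T$, and so it is $f$-Diophantine.

\subsection{Irrational slope}
Suppose that $\alpha$ is irrational. We cancel the linear term by comparing $\varphi$ with a distant translate of itself. For an integer $N\geq1$ and real $w\geq x_0$, put
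\[
\Psi_N(w)=\varphi(w)-\varphi(w+N)=g(w)-g(w+N)-\alpha N.
\]
Since $g'$ is strictly decreasing and $g''$ is non-decreasing, $\Psi_N$ is strictly increasing and concave. Its inverse $G_N$ is therefore convex on the interval $J_N=\Psi_N([x_0,\infty))$.

We can certify approximate values of $G_N$. Let $\chi(N,n,w,r)$ say that $N\geq1$ and that there are integers $v_-,v_+\geq x_0$ with $\abs{v_\pm-w}\leq r$ and
\[
f(v_-)-f(v_-+N)\leq n-1,\qquad f(v_+)-f(v_++N)\geq n+1.
\]
These inequalities imply that $\Psi_N(v_-)\leq n\leq\Psi_N(v_+)$. Hence
\begin{equation}\label{eq:chi}
\chi(N,n,w,r)\quad\Longrightarrow\quad n\in J_N\ \text{ and }\ \abs{G_N(n)-w}\leq r.
\end{equation}
The next lemma shows that accurate certificates exist.

\begin{lemma}\label{lem:cross}
Fix an integer $A\geq1$ and a real $0<\e<1$. For every sufficiently large integer $S$ there are integers $N,n,w_0$ such that $\chi(N,n+y,w_0+Sy,r)$ holds for all integers $y$ and $r$ with $\abs{y}\leq A$ and $r\geq\e S$.
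\end{lemma}
\begin{proof}
All asymptotic notation refers to $S\to\infty$. Choose a real $x$ with $\lambda(x)=S$. Then $x\to\infty$ and $S=o(x)$, so all arguments below exceed $x_0$. Choose $N\geq x_0+1$ so large that $g'(N)\leq S^{-2}$. Uniformly for $\abs{v}\leq(A+3)S$ we have $g(x+v+N)=g(x+N)+o(1)$, and Lemma \ref{lem:self} then gives
\[
\Psi_N(x+v)=\Psi_N(x)+v/S+o(1).
\]
Put $n=\ceil{\Psi_N(x)}$ and $w_0=\floor{x+(n-\Psi_N(x))S}$. Uniformly for $\abs{v}\leq(A+1)S$, we obtain
\begin{equation}\label{eq:asym}
\Psi_N(w_0+v)=n+v/S+o(1),\qquad\varphi(w_0+v+N)=\varphi(w_0+N)+\alpha v+o(1).
\end{equation}

Fix $y$ with $\abs{y}\leq A$. Since $\alpha$ is irrational, the multiples $\alpha v$ are $\e/100$-dense modulo $1$ as $v$ ranges over any sufficiently long interval of integers. By \eqref{eq:asym}, there is therefore an integer $v\in[(y+\e/2)S,(y+\e)S]$ such that, with $v_+=w_0+v$, the fractional part of $\varphi(v_++N)$ lies in $(\frac12-\frac\e4,\frac12)$. Then
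\[
f(v_++N)<\varphi(v_++N)-\tfrac12+\tfrac\e4\qquad\text{and}\qquad f(v_+)\geq\varphi(v_+)-\tfrac12.
\]
It follows that
\[
f(v_+)-f(v_++N)>\Psi_N(v_+)-\tfrac\e4\geq n+y+\tfrac\e4-o(1)>n+y.
\]
The left side is an integer, so it is at least $n+y+1$.

Similarly, choose an integer $v\in[(y-\e)S,(y-\e/2)S]$ such that, with $v_-=w_0+v$, the fractional part of $\varphi(v_-+N)$ lies in $(\frac12,\frac12+\frac\e4)$. Then
\[
f(v_-)-f(v_-+N)<\Psi_N(v_-)+\tfrac\e4\leq n+y-\tfrac\e4+o(1)<n+y.
\]
Both $v_+$ and $v_-$ are within $\e S$ of $w_0+Sy$, as required.
\end{proof}

For $\bt=(N,n)$, let $\Lambda(\bt,\eta,y,V)$ say that there are integers $A,r,w_-,w_0,w,w_+$ such that $1\leq y\leq A$,
\begin{gather*}
\chi(N,n-A,w_-,r)\wedge\chi(N,n,w_0,r)\wedge\chi(N,n+y,w,r)\wedge\chi(N,n+A,w_+,r),\\
\abs{V-(w-w_0)}+(w_+-2w_0+w_-)+6r\leq\eta.
\end{gather*}
This relation is $f$-Diophantine. Put $s(\bt)=G_N(n+1)-G_N(n)$ when this is defined, and $s(\bt)=0$ otherwise. If $\Lambda$ holds, then $[n-A,n+A]\subseteq J_N$ by \eqref{eq:chi}. Lemma \ref{lem:linear}, applied to $G_N$, now gives (R1).

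To verify (R2), let $A,B,b$ be given, and put $\e=1/(12Bb)$. Take a large integer $S$, and apply Lemma \ref{lem:cross} to $S$ and to $bS$. This gives $\bt$ and $\bt'$. In both cases we may use $r=\ceil{\e bS}$. The witnesses $w_-,w_0,w_+$ form an arithmetic progression, and $w-w_0$ equals $Sy$ in the first case and $bSy$ in the second. So we may take $\eta=6r$. For large $S$ we have $B\eta\leq12B\e bS=S$.

Thus $\Lambda$ is a ruler, and Proposition \ref{prop:ruler} completes the proof of Theorem \ref{thm:C}.\qed

\section{Proof that growth alone does not suffice}\label{sec:noise}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Replacing $\omega(n)$ by $\inf_m(\omega(m)+\abs{m-n})$, we may assume that $\omega(n+1)/\omega(n)\to1$. It is enough to construct $f$ so that no existential formula defines the relation $c=a^2$. Enumerate the existential formulas with two free variables as $\psi_0,\psi_1,\dots$.

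We define $f$ in stages, starting with $N_0=0$ and $f(0)=0$. At stage $e$, the function $f$ has been defined on $[0,N_e]$. Call $F\colon\NN\to\ZZ$ \emph{$e$-admissible} if it agrees with $f$ on $[0,N_e]$ and
\[
\abs{F(n)-n^2}\leq2^{-e}n\,\omega(n)\qquad\text{for all }n>N_e.
\]
Suppose that for some $e$-admissible $F$, the formula $\psi_e(a,c)$ holds for a pair with $c\neq a^2$. This fact depends on finitely many values of $F$. We choose $N_{e+1}>N_e$ beyond the corresponding arguments, and put $f=F$ on $[0,N_{e+1}]$. If there is no such $F$, we put $N_{e+1}=N_e+1$ and $f(N_{e+1})=N_{e+1}^2$. The resulting function $f$ is $e$-admissible for every $e$.

Assume that $\psi_e$ defines $c=a^2$ for this $f$. Then the second alternative occurred at stage $e$. The formula $\psi_e$ is equivalent, for every interpretation of $f$, to the projection of a finite disjunction of systems. One of these systems has a solution $\mathbf v(a)$ with first coordinates $(a,a^2)$ for infinitely many $a\in\NN$. Write its non-linear constraints as $y_i=f(x_i)$.

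Consider the finitely many linear forms that are left sides of the inequalities $\ell(\mathbf v)\geq k$ of the system, together with all the forms $x_i$, $y_i$, $x_i-x_j$ and $y_i-y_j$. Passing to a subsequence of values of $a$, we may assume that each of them is either constant on $\mathbf v(a)$ or tends to $\pm\infty$. Let $\mathcal L$ be the set of those that are constant. The coordinate $c$ is not a rational linear combination of $a$ and the forms in $\mathcal L$, since $a^2$ does not agree with an affine function of $a$ on an infinite set. Hence there is an integer vector $\mathbf z$ on which $a$ and all forms in $\mathcal L$ vanish, while $c$ does not.

For large $a$ in the subsequence, the vector $\mathbf v(a)+\mathbf z$ satisfies all the inequalities of the system. Denote its coordinates by $x_i'$ and $y_i'$. Define $F(x_i')=y_i'$, and let $F=f$ elsewhere. To see that $F$ is well defined for large $a$, suppose that $x_i'=x_j'$. Then $x_i-x_j\in\mathcal L$, so $x_i=x_j$ along the whole subsequence. Thus $y_i-y_j$ vanishes along it, and $y_i'=y_j'$.

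If $x_i$ is constant then so is $y_i$, and neither is changed by adding $\mathbf z$. Otherwise $x_i\to\infty$, and for large $a$ we have $x_i'>N_e$ and
\[
\abs{y_i'-(x_i')^2}\leq2^{-e-1}x_i\,\omega(x_i)+O(x_i)\leq2^{-e}x_i'\,\omega(x_i').
\]
So $F$ is $e$-admissible, and for $F$ the formula $\psi_e$ holds at a pair with $c\neq a^2$. This means that the first alternative occurred at stage $e$, a contradiction.
\end{proof}

\end{document}
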